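\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\real}{\mathbb R}
\newcommand{\bI}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Decay of correlations for contracting Lorenz attractors]{A short proof of decay of correlations for the Poincar\'e map of a contracting Lorenz attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one page proof that exponential decay of correlations passes from the one dimensional Rovella map to the Poincar\'e map of the contracting Lorenz flow. This recovers a theorem of Galatolo, Nisoli and Pacifico, together with their logarithm law and recurrence estimates. The proof rests on the fact that a Lipschitz observable composed with the Poincar\'e map is again Lipschitz, up to a multiple of one fixed function.
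\end{abstract}

\maketitle

\section{Introduction}

The speed at which correlations decay measures how fast a dynamical system forgets its initial state. It also controls finer statistical features, such as the time an orbit needs to reach a small target. When the system contracts an invariant foliation, one expects to read this speed from the quotient dynamics. For Lorenz-like systems the obstacle is the discontinuity of the return map, which destroys the regularity of observables.

We consider the contracting Lorenz flows $X_a^t$ of Rovella \cite{Ro93}, where $a$ belongs to the positive measure set $E$ of \textbf{Rovella parameters}. Such a flow has a Poincar\'e map $F_a(x,y)=(T_a(x),G_a(x,y))$ on a square $\Sigma$, with an SRB measure $\mu_{F_a}$. Alves and Soufi \cite{AS} proved exponential decay of correlations for the interval map $T_a$. Starting from their work, Galatolo, Nisoli and Pacifico \cite{GNP} obtained the following theorem, of which we give a new proof.

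\begin{maintheorem}\label{teoA}
For every $a\in E$ there are $C>0$ and $\Lambda\in(0,1)$ such that
\[
\left|\int f\cdot(g\circ F_a^n)\,d\mu_{F_a}-\int f\,d\mu_{F_a}\int g\,d\mu_{F_a}\right|
\le C\Lambda^n\|f\|_{\Lip}\|g\|_{\Lip}
\]
for all Lipschitz $f,g:\Sigma\to\real$ and all $n\ge0$.
\end{maintheorem}

The idea is the following. Each side of the discontinuity line $\{x=0\}$ is collapsed by $F_a$ to a single point, the tip of a cusp. Therefore the jump of $f\circ F_a$ across this line is \emph{constant}, and it can be cancelled by the jump of $T_a$ itself:
\[
f\circ F_a(x,y)=\text{a Lipschitz function}+c\cdot T_a(x).
\]
Iterating, $f\circ F_a^k$ is a Lipschitz function plus a linear combination of $T_a,\dots,T_a^k$. These last functions are discontinuous, but they are time shifts of the Lipschitz observable $x$, so their correlations are already known to decay.

For completeness we also derive the two consequences of Theorem \ref{teoA} found in \cite{GNP}. Write $\tau_r(z,z_0)$ for the time the orbit of $z$ takes to enter the ball $B_r(z_0)$, and $\tau_r(z_0)$ for the time $z_0$ takes to come back to it. Write $\underline d$, $\overline d$ and $d$ for the lower, upper and (when these agree) common local dimension of a measure. The definitions are recalled in Section \ref{s.loglaw}.

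\begin{maintheorem}\label{teoB}
Let $a\in E$. For $\mu_{F_a}$-almost every $z_0$,
\[
\liminf_{r\to0}\frac{\log\tau^{F_a}_r(z_0)}{-\log r}=\underline d_{\mu_{F_a}}(z_0),\qquad
\limsup_{r\to0}\frac{\log\tau^{F_a}_r(z_0)}{-\log r}=\overline d_{\mu_{F_a}}(z_0).
\]
If $z_0\in\Sigma$ is any point where $d_{\mu_{F_a}}(z_0)$ exists, then for $\mu_{F_a}$-almost every $z$,
\[
\lim_{r\to0}\frac{\log\tau^{F_a}_r(z,z_0)}{-\log r}=d_{\mu_{F_a}}(z_0).
\]
\end{maintheorem}

\begin{maintheorem}\label{teoC}
Let $a\in E$ and let $\mu_{X_a}$ be the SRB measure of the flow. For $\mu_{X_a}$-almost every $q_0$,
\[
\liminf_{r\to0}\frac{\log\tau^{X_a}_r(q_0)}{-\log r}=\underline d_{\mu_{X_a}}(q_0)-1,\quad
\limsup_{r\to0}\frac{\log\tau^{X_a}_r(q_0)}{-\log r}=\overline d_{\mu_{X_a}}(q_0)-1.
\]
If $q_0$ is any regular point where $d_{\mu_{X_a}}(q_0)$ exists, then for $\mu_{X_a}$-almost every $q$,
\[
\lim_{r\to0}\frac{\log\tau^{X_a}_r(q,q_0)}{-\log r}=d_{\mu_{X_a}}(q_0)-1.
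\]
\end{maintheorem}

The proof of Theorem \ref{teoA} in \cite{GNP} begins with convergence to equilibrium for $T_a$ and extends it from H\"older functions to functions of generalized bounded variation. It then applies the theory of \cite{AGP}, which involves disintegrations, Wasserstein distances, anisotropic norms and a variation on the square. None of this is needed here. Our only statistical input is the decay of correlations of $T_a$, as stated in \cite{AS}.

Replacing $f\circ F_a^k$ by a function constant on stable leaves is a classical step, going back to Sinai and Bowen; see \cite{Bo,Yo}. The closest general results we know are those of Kloeckner \cite{Kl}, who lifts decay of correlations for globally Lipschitz maps, and of Alves and Bahsoun \cite{AB}, whose base maps have full branches with $1$-Lipschitz inverses. Neither covers $F_a$. The cusps are a familiar feature of Lorenz models \cite{GW}, and splitting a function into a regular part and a jump part is a standard device, applied to invariant densities in \cite{Ba}. The step we have not found in the literature is the use of $T_a$ itself as the jump part (Lemma \ref{l.jump}).

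\subsection{Organization of the text}
Sections \ref{s.flow} and \ref{s.onedim} collect the facts we use about the flow and the interval map. Section \ref{s.general} contains the new argument and the proof of Theorem \ref{teoA}. Theorems \ref{teoB} and \ref{teoC} are deduced in Section \ref{s.loglaw}. The Appendix checks the elementary properties of the Poincar\'e map.

\section{The flow and its Poincar\'e map}\label{s.flow}

The setting is that of \cite{GNP}. In particular $E$ is the parameter set for which the results of \cite{AS} are stated, and the vector fields are $C^1$ linearizable at the singularity. We fix $a\in E$ and drop it from the notation. The eigenvalues at the singularity satisfy $\lambda_1>0$ and
\[
s=-\lambda_3/\lambda_1>1,\qquad \beta=-\lambda_2/\lambda_1>s+3.
\]

Rovella's construction gives an attractor $\cA$ and a cross section $\Sigma$, made of stable leaves, which meets every regular orbit of $\cA$. It lies in a slightly larger open transversal $\Sigma'$ with $\cA\cap\Sigma'\subset\Sigma$. In suitable coordinates $\Sigma=\bI\times\bI$ with $\bI=[-1/2,1/2]$, the stable leaves are vertical, and the leaf $\Gamma=\{0\}\times\bI$ falls into the singularity without returning. The first return map has the form
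\[
F:\Sigma\setminus\Gamma\to\Sigma,\qquad F(x,y)=(T(x),G(x,y)),
\]
and the limits $T(0^+)$ and $T(0^-)$ are the two endpoints of $\bI$.

We use the maximum norm on $\Sigma$. We write $\Lip(f)$ for the best Lipschitz constant of $f$, and set $\|f\|_{\Lip}=\|f\|_\infty+\Lip(f)$. Let $\pi(x,y)=x$, so that $\pi\circ F=T\circ\pi$. The map $F$ has the following properties.
\begin{itemize}
\item[(F1)] There is $\kappa\in(0,1)$ such that $|G(x,y)-G(x,y')|\le\kappa|y-y'|$.
\item[(F2)] There is $L\ge1$ such that $F$ is $L$-Lipschitz on each of the halves $\{x>0\}$ and $\{x<0\}$.
\item[(F3)] There are points $p^+,p^-\in\Sigma$ with $|\pi(p^+)-\pi(p^-)|=1$ such that, for every $y$, $F(x,y)\to p^\pm$ as $x\to0^\pm$.
\end{itemize}
Moreover, the return time $R$ to $\Sigma$ satisfies, for some $C_1>0$,
\begin{equation}\label{e.roof}
C_1^{-1}\le R(x,y)\le C_1(1-\log|x|).
\end{equation}
Property (F1) is the contraction of the stable foliation \cite{Ro93}. The other statements come from solving the linear equation near the singularity, which is done in the Appendix.

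\section{Known results on the one dimensional map}\label{s.onedim}

For a probability $m$ write $\Cov_m(u,v)=\int uv\,dm-\int u\,dm\int v\,dm$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.cs}
|\Cov_m(u,v)|\le\|u\|_\infty\|v\|_\infty.
\end{equation}

\begin{thm}[{\cite[Corollaries B and D]{AS}}]\label{t.AS}
The map $T$ has a unique ergodic absolutely continuous invariant probability $\nu$. There are $C_0>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{e.base}
|\Cov_\nu(u,v\circ T^n)|\le C_0\,\theta^n\Lip(u)\,\|v\|_\infty
\end{equation}
for all Lipschitz $u:\bI\to\real$, all $v\in L^\infty(\nu)$ and all $n\ge0$.\footnote{The result is stated in \cite{AS} for H\"older $u$. Subtracting $u(0)$ lets us write $\Lip(u)$ in place of the full norm. Uniformity of the constants in $u$ and $v$ is automatic: by Baire's theorem one of the closed sets $\{(u,v):|\Cov_\nu(u,v\circ T^n)|\le Ne^{-n/N}\text{ for all }n\}$, $N\ge1$, has an interior point, and bilinearity gives \eqref{e.base}.}
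\end{thm}

The SRB measure $\mu=\mu_F$ is the lift of $\nu$ along the stable leaves \cite{Me}. We only use that it is an $F$-invariant probability with $\pi_*\mu=\nu$.

For Theorem \ref{teoC} alone we need two more facts \cite[condition C1 and Theorem A]{AS}. There is $K>0$ such that, for Lebesgue almost every $x$,
\begin{equation}\label{e.nue}
|T'(x)|\le K|x|^{s-1}
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log|T'(T^jx)|>0.
\end{equation}

\section{Correlation decay for skew products with cusps: proof of Theorem \ref{teoA}}\label{s.general}

In this section $F=(T,G):\Sigma\setminus\Gamma\to\Sigma$ is any skew product satisfying (F1)--(F3).

\begin{lemma}\label{l.jump}
For every Lipschitz $f:\Sigma\to\real$ there are $c\in\real$ and $h:\Sigma\to\real$, with $|c|\le\Lip(f)$ and $\Lip(h)\le2L\Lip(f)$, such that
\[
f\circ F=h+c\cdot T\circ\pi\qquad\text{on }\Sigma\setminus\Gamma.
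\]
\end{lemma}

\begin{proof}
Put
\[
c=\frac{f(p^+)-f(p^-)}{\pi(p^+)-\pi(p^-)},\qquad \varphi=f-c\,\pi.
\]
Since $\Sigma$ has diameter $1$, we have $|c|\le\Lip(f)$, and so $\Lip(\varphi)\le2\Lip(f)$. The choice of $c$ gives $\varphi(p^+)=\varphi(p^-)$. Define $h$ to be this common value on $\Gamma$, and $h=\varphi\circ F=f\circ F-c\cdot T\circ\pi$ elsewhere. By (F2) and (F3), $h$ is $2L\Lip(f)$-Lipschitz on each \emph{closed} half of $\Sigma$. Cutting a segment at the point where it crosses $\Gamma$, we get the same bound on all of $\Sigma$.
\end{proof}

\begin{thm}\label{t.general}
Let $\mu$ be an $F$-invariant probability with $\mu(\Gamma)=0$, whose marginal $\nu=\pi_*\mu$ satisfies \eqref{e.base}. Define $\delta\in(0,1)$ by $\bigl(\frac{\kappa\theta}{2L}\bigr)^\delta=\theta$. Then for all Lipschitz $f,g$ and all $n\ge0$,
\[
|\Cov_\mu(f,g\circ F^n)|\le(\kappa^{-1}+2C_0)\,\kappa^{\delta n}\,\|f\|_{\Lip}\|g\|_{\Lip}.
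\]
\end{thm}

\begin{proof}
Assume $\|f\|_{\Lip}=\|g\|_{\Lip}=1$ and let $0\le k\le n$. For $\nu$-almost every $x$ the $T$-orbit of $x$ avoids $0$, and we can set
\[
u(x)=f(F^k(x,0)),\qquad v(x)=g(F^k(x,0)).
\]
Both functions are bounded by $1$. By (F1), $f\circ F^k$ is within $\kappa^k/2$ of $u\circ\pi$, and $g\circ F^k\circ F^n$ is within $\kappa^k/2$ of $v\circ\pi\circ F^n=v\circ T^n\circ\pi$. The invariance of $\mu$ and \eqref{e.cs} give
\begin{equation}\label{e.reduce}
|\Cov_\mu(f,g\circ F^n)|=|\Cov_\mu(f\circ F^k,g\circ F^{k+n})|
\le\kappa^k+|\Cov_\nu(u,v\circ T^n)|.
\end{equation}

Now apply Lemma \ref{l.jump} repeatedly, starting from $f_0=f$. We get functions $f_j$ and numbers $c_j$ with
\[
f_j\circ F=f_{j+1}+c_j\cdot T\circ\pi,\qquad \Lip(f_j)\le(2L)^j,\qquad |c_j|\le(2L)^j.
\]
By induction $f\circ F^k=f_k+\sum_{j=0}^{k-1}c_j\,T^{k-j}\circ\pi$. At $y=0$ this reads
\[
u(x)=f_k(x,0)+\sum_{j=0}^{k-1}c_j\,T^{k-j}(x).
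\]
Since $\nu$ is $T$-invariant, $\Cov_\nu(T^{k-j},v\circ T^n)=\Cov_\nu(\mathrm{id},v\circ T^{n-k+j})$. So we can apply \eqref{e.base} to the Lipschitz functions $f_k(\cdot,0)$ and $\mathrm{id}$, and obtain
\begin{equation}\label{e.sum}
|\Cov_\nu(u,v\circ T^n)|\le C_0\sum_{j=0}^{k}(2L)^j\theta^{n-k+j}\le2C_0(2L)^k\theta^{n-k}.
\end{equation}

Take $k=\lfloor\delta n\rfloor$. Then $\kappa^k\le\kappa^{-1}\kappa^{\delta n}$ and $(2L)^k\theta^{n-k}\le(2L/\theta)^{\delta n}\theta^n=\kappa^{\delta n}$. The statement follows from \eqref{e.reduce} and \eqref{e.sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
The Poincar\'e map satisfies (F1)--(F3). By Theorem \ref{t.AS}, the marginal of its SRB measure has no atom at $0$ and satisfies \eqref{e.base}. Theorem \ref{t.general} gives the result, with $C=\kappa^{-1}+2C_0$ and $\Lambda=\kappa^\delta$.
\end{proof}

\begin{remark}
Theorem \ref{t.general} requires neither absolute continuity of $\nu$ nor monotonicity of the branches of $T$, and its proof uses the regularity of $g$ only along stable leaves. The condition $s>1$, which makes the interval map hard to study, is an advantage here, because it gives (F2).
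\end{remark}

\section{Hitting and return times: proof of Theorems \ref{teoB} and \ref{teoC}}\label{s.loglaw}

This section follows the route of \cite{GP,GNP}. For a measure $m$, the local dimensions $\underline d_m(z)$ and $\overline d_m(z)$ are the lower and upper limits of $\log m(B_r(z))/\log r$ as $r\to0$. For the map, set
\[
\tau_r^F(z,z_0)=\min\{n\ge1:F^n(z)\in B_r(z_0)\},\qquad \tau^F_r(z_0)=\tau_r^F(z_0,z_0).
\]
For the flow, $\tau_r^X(q,q_0)=\inf\{t\ge0:X^t(q)\in B_r(q_0)\}$, and $\tau_r^X(q_0)$ is the first time the orbit of $q_0$ enters $B_r(q_0)$ after having left it.

\begin{thm}[{\cite[Theorem 4]{Ga}, \cite[Theorem 5]{RS}}]\label{t.rec}
Let a measurable map $F$ of a compact subset of $\real^N$ preserve a probability $\mu$, with superpolynomial decay of correlations for Lipschitz observables.
\begin{enumerate}
\item If $d_\mu(z_0)$ exists, then $\log\tau^F_r(z,z_0)/(-\log r)\to d_\mu(z_0)$ for $\mu$-almost every $z$.
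\item For $\mu$-almost every non periodic $z_0$ with $\underline d_\mu(z_0)>0$, the lower and upper limits of $\log\tau^F_r(z_0)/(-\log r)$ are $\underline d_\mu(z_0)$ and $\overline d_\mu(z_0)$.
\end{enumerate}
\end{thm}

The return times in \cite{RS} ignore a fixed number of initial iterates. At a non periodic point this makes no difference once $r$ is small.

\begin{proof}[Proof of Theorem \ref{teoB}]
By Theorem \ref{teoA}, $\mu$ is mixing and Theorem \ref{t.rec} applies. As $\mu$ is ergodic and has no atoms, almost every point is non periodic. Since $\nu$ is absolutely continuous, Lebesgue's differentiation theorem gives $\mu(B_r(x,y))\le\nu([x-r,x+r])=O(r)$ for $\nu$-almost every $x$. Hence $\underline d_\mu\ge1$ almost everywhere.
\end{proof}

\begin{lemma}
The mean return time $\overline R=\int R\,d\mu$ is finite.
\end{lemma}

\begin{proof}
By \eqref{e.nue} we have $-(s-1)\log|x|\le\log K-\log|T'(x)|$, and so the Birkhoff averages of the positive function $-\log|x|$ are bounded at $\nu$-almost every point. Since $\nu$ is ergodic, this function is integrable. Now use \eqref{e.roof}.
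\end{proof}

The SRB measure $\mu_X$ of the flow is the image under $(w,t)\mapsto X^t(w)$ of the probability $(\mu\times dt)/\overline R$ on $\{(w,t):0\le t<R(w)\}$. It is supported in $\cA$. Let $R_n=\sum_{j<n}R\circ F^j$. By the ergodic theorem,
\begin{equation}\label{e.birk}
R_n(w)/n\to\overline R\qquad\text{for $\mu$-almost every }w.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teoC}]
If $q_0\notin\cA$, both sides of the logarithm law are infinite. So let $q_0\in\cA$ be regular, and write $q_0=X^{t_0}(z_0)$ with $z_0\in\Sigma$. Consider the flow boxes
\[
V_r=\{X^{t_0+t}(w):w\in\Sigma,\ |w-z_0|<r,\ |t|<r\}.
\]
The map $(w,t)\mapsto X^{t_0+t}(w)$ on $\Sigma'\times\real$ is a local diffeomorphism at $(z_0,0)$. Hence there is $M>1$ such that, for small $r$,
\[
V_{r/M}\subset B_r(q_0),\qquad \cA\cap B_r(q_0)\subset V_{Mr}.
\]
We may therefore compute local dimensions and hitting exponents with $V_r$ in place of $B_r(q_0)$. For small $r$ we have $\mu_X(V_r)=2r\,\mu(B_r(z_0))/\overline R$, so
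\begin{equation}\label{e.dim}
\underline d_{\mu_X}(q_0)=\underline d_\mu(z_0)+1,\qquad
\overline d_{\mu_X}(q_0)=\overline d_\mu(z_0)+1.
\end{equation}

Suppose $d_{\mu_X}(q_0)$ exists. Then so does $d_\mu(z_0)$. Almost every $q$ is of the form $X^{t_1}(w)$, where $w$ satisfies \eqref{e.birk} and the logarithm law of Theorem \ref{teoB} for the target $z_0$. Since $\mu$ has no atoms, we may also assume that $q_0$ is not on the orbit of $q$, so any bounded piece of this orbit misses $V_r$ for small $r$. The orbit then first enters $V_r$ at time $R_n(w)+O(1)$, where $n=\tau_r^F(w,z_0)\to\infty$. By \eqref{e.birk} the logarithm of this time is $\log\tau_r^F(w,z_0)+O(1)$. With \eqref{e.dim}, this proves the logarithm law.

For almost every $q_0$ we can choose $z_0$ non periodic and satisfying \eqref{e.birk} and the recurrence statement of Theorem \ref{teoB}. As $q_0$ is regular, $|X^t(q_0)-q_0|$ is increasing for small $t>0$. So for small $r$ the orbit cannot come back to $B_r(q_0)$ during its initial passage through $V_{Mr}$, and again we may use the boxes. The first return to $V_r$ occurs at time $R_n(z_0)+O(1)$ with $n=\tau_r^F(z_0)$, and we conclude as before.
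\end{proof}

\section{Appendix: the passage near the singularity}

We check (F2), (F3) and \eqref{e.roof} by the usual computation. Take $C^1$ coordinates $(\xi,\eta,\zeta)$ near the singularity in which the flow is
\[
(\xi,\eta,\zeta)\mapsto(e^{\lambda_1t}\xi,\,e^{\lambda_2t}\eta,\,e^{\lambda_3t}\zeta),
\]
rescaled so that the chart contains $[-1,1]^3$. On either side of $\Gamma$, and close to it, $F$ is the composition of three maps.
\begin{enumerate}
\item The passage from $\Sigma$ to the face $\{\zeta=1\}$. It takes bounded time and is a $C^1$ diffeomorphism from a neighborhood of $\Gamma$ onto its image. It sends $\Gamma$ into the stable manifold $\{\xi=0\}$, so $|\xi|$ is comparable to $|x|$. We orient the chart so that $\xi$ and $x$ have the same sign.
\item The passage from $\{\zeta=1\}$ to $\{\xi=\pm1\}$. It takes time $-\lambda_1^{-1}\log|\xi|$ and is given by
\[
(\xi,\eta,1)\mapsto(\pm1,\,\eta|\xi|^\beta,\,|\xi|^s).
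\]
Since $\beta,s>1$, it has bounded derivative. It tends to $(\pm1,0,0)$ as $\xi\to0^\pm$, uniformly in $\eta$.
\item The passage from a neighborhood of $(\pm1,0,0)$ in $\{\xi=\pm1\}$ to $\Sigma'$. It takes bounded time and is $C^1$.
\end{enumerate}
Away from $\Gamma$, the return time and the derivative of $F$ are bounded by compactness. Thus $DF$ is bounded on both halves of $\Sigma$, and (F2) follows because they are convex.

Let $p^\pm$ be the image of $(\pm1,0,0)$ under the third map. Then $F(x,y)\to p^\pm$ as $x\to0^\pm$, and $\pi(p^\pm)=T(0^\pm)$ are the two endpoints of $\bI$. This is (F3).

Adding the three passage times gives the upper bound in \eqref{e.roof}. The lower bound holds because $\Sigma$ is compact and transverse to the flow.

\end{document}
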